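\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section} \allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\dv}{\operatorname{div}}
\newcommand{\db}{\overline{\partial}}

\begin{document}

\title{Blow-up results for viscous, compressible MHD fluid with a magnetic island in vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the viscous, compressible MHD equations without magnetic diffusion, with variable viscosity coefficients. In two dimensions, we prove that every strong solution breaks down in finite time if some closed line of the initial magnetic field bounds a vacuum region. No symmetry or size condition is imposed, and the domain may be bounded or unbounded. This removes the radial symmetry from a theorem of Huang, Xin and Yan, and retains their bound on the life span. We also prove the blow-up of axisymmetric flows in bounded three-dimensional domains. Finally, we obtain the same conclusion for heat-conducting fluids in bounded planar and toroidal domains.\\
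\textbf{Keywords:} Compressible MHD equations; Vacuum; Blow-up; Quadratic differentials.\\
\textbf{AMS Subject Classification:} 35Q35; 35B44; 76W05.
\end{abstract}

\section{Introduction}\label{S1}

A viscous, compressible, perfectly conducting fluid occupying a smooth domain $\Omega\subset\mathbb{R}^n$, $n=2,3$, is governed by the non-resistive magnetohydrodynamic (MHD) equations
\begin{gather}
\rho_t+\dv(\rho u)=0,\label{mass}\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla p=\dv S+\dv\big(B\otimes B-\tfrac12|B|^2\mathbb I\big),\label{mom}\\
B_t+u\cdot\nabla B-B\cdot\nabla u+B\dv u=0,\qquad \dv B=0,\label{ind}
\end{gather}
together with the conditions
\begin{equation}\label{ibc}
(\rho,u,B)|_{t=0}=(\rho_0,u_0,B_0)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
Here $\rho\ge0$, $u$, $B$ and $p$ are the density, velocity, magnetic field and pressure, and
$$S=\mu(\nabla u+\nabla u^\top)+\lambda(\dv u)\mathbb I$$
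is the viscous stress. For an \emph{isentropic} fluid,
\begin{equation}\label{isen}
p=A\rho^\gamma,\quad A>0,\ \gamma>1,\qquad (\mu,\lambda)=(\mu,\lambda)(\rho)\in C^1([0,\infty)).
\end{equation}
For a \emph{heat-conducting} fluid, $p=R\rho\theta$, and the temperature $\theta$ solves
\begin{gather}
c_v\big[(\rho\theta)_t+\dv(\rho\theta u)\big]+p\dv u=\dv(\kappa\nabla\theta)+S:\nabla u,\label{heat}\\
\theta|_{t=0}=\theta_0,\qquad \partial\theta/\partial\mathbf n=0\ \text{ on }\partial\Omega,\label{heatbc}
\end{gather}
where $R,c_v>0$ and $(\mu,\lambda,\kappa)=(\mu,\lambda,\kappa)(\rho,\theta)\in C^1([0,\infty)\times(0,\infty))$. We always assume
$$\mu>0,\qquad 2\mu+n\lambda\ge0,$$
and we write $\nu=\max(2\mu,2\mu+n\lambda)$. In the heat-conducting case we also assume that, for some constants $\kappa^0,\bar\nu,\beta>0$,
\begin{equation}\label{growth}
\kappa(\rho,\theta)\ge\kappa^0,\qquad \nu(0,\theta)\le\bar\nu(1+\theta)^\beta .
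\end{equation}
Constant coefficients are admissible, and so are viscosities proportional to a positive power of $\theta$.

When $B=0$, Xin \cite{Xin} proved the blow-up of smooth solutions with compactly supported density and $\kappa=0$. Cho and Jin \cite{CJ} allowed $\kappa>0$, and Xin and Yan \cite{XY} treated isolated mass groups. These arguments test the momentum equation with $x$ and require constant viscosities. Zhang and Fang \cite{ZF} dealt with coefficients depending on $\rho$ and $\theta$ by using the conservation of momentum instead. Li, Wang and Xin \cite{LWX} later showed that solutions in Xin's class may fail to exist even for a short time, so it matters that blow-up be proved in a class with a local theory. Singularities of a different kind, the implosions, were constructed by Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS}.

For the non-resistive MHD equations with vacuum, local strong solutions were obtained in \cite{FY,Zhu,CZ,HXY}. Rozanova \cite{Roz} excluded global smooth solutions in $\mathbb R^3$ with conserved nonzero momentum. Global results are known near a background magnetic field \cite{YZ} and for a special $2\frac12$-dimensional system with vacuum \cite{LLY}.

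The work closest to ours is that of Huang, Xin and Yan \cite{HXY}. They considered a radially symmetric isentropic flow with constant viscosities in a disc of radius $R_0$, with $B_0=b_0(|x|)x^\perp/|x|$. They proved that if $\rho_0=0$ for $|x|<r_0$ and $\int_0^{r_0}b_0\,dr\ne0$, then the life span is at most
\begin{equation}\label{hxy}
C(\mu,\lambda)\,R_0^2\,E_0\Big|\int_0^{r_0}b_0\,dr\Big|^{-4},
\end{equation}
where $E_0$ is the initial energy. Gu and Huang \cite{GH} extended this to a model with transported entropy and no heat conduction, again for radial flows. These proofs rest on a radial multiplier, and so on the fact that the vacuum remains a disc. Without symmetry the energy gives no control of the shape of the vacuum region, which may be stretched and folded. To our knowledge, it has remained open whether the blow-up survives even a small non-radial perturbation. We shall prove that it depends only on the topology of the initial field in the vacuum.

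We consider two geometries, with a common notation.
\begin{itemize}
\item \emph{Planar case.} Here $n=2$ and no symmetry is assumed. We put $D=\Omega$, $y=x$ and $r=1$.
\item \emph{Axisymmetric case.} Here $n=3$, $\Omega$ is bounded, $\Omega$ and the solution are invariant under rotations about the $x_3$-axis, and $u$, $B$ have no azimuthal component. We put $r=(x_1^2+x_2^2)^{1/2}$, $y=(r,x_3)$ and $D=\{y:\ y_1>0,\ (y_1,0,y_2)\in\Omega\}$. We regard $u$ and $B$ as vector fields on $D$.
\end{itemize}
We write $\partial_j=\partial/\partial y_j$ and $\nabla^\perp=(-\partial_2,\partial_1)$. In the isentropic case the energy is
$$E(t)=\int_\Omega\Big(\tfrac12\rho|u|^2+\tfrac12|B|^2+\frac{A}{\gamma-1}\big[\rho^\gamma-\bar\rho^\gamma-\gamma\bar\rho^{\gamma-1}(\rho-\bar\rho)\big]\Big)dx,$$
where $\bar\rho\ge0$ is the density at infinity, and $\bar\rho=0$ if $\Omega$ is bounded. In the heat-conducting case the last term is replaced by $c_v\rho\theta$. We put $E_0=E(0)$.

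For bounded $\Omega$, a \emph{strong solution on $[0,T)$} satisfies the equations almost everywhere and, for some $q>n$ and all $T'<T$,
\begin{equation}\label{class}
\begin{gathered}
(\rho,B)\in C([0,T'];W^{1,q}),\qquad (u_t,\theta_t)\in L^2(0,T';H^1),\\
(u,\theta)\in C([0,T'];H^2)\cap L^2(0,T';W^{2,q}),
\end{gathered}
\end{equation}
with $\theta>0$ on $[0,T']\times\overline\Omega$. The temperature is omitted in the isentropic case. Unbounded domains occur only for planar isentropic flows. There we require (\ref{class}) on bounded subsets of $\Omega$, $\nabla u\in L^1(0,T';L^\infty)$, and
\begin{equation}\label{energy}
E(t)+\int_0^t\!\!\int_\Omega S:\nabla u\,dx\,ds\le E_0<\infty .
\end{equation}

\begin{defn}\label{island}
The initial data have a \emph{vacuum island with flux $\Phi>0$} if there are a Jordan domain $U_0$ with $\overline{U_0}\subset D$ and a function $\psi_0\in C(\overline{U_0})\cap C^1(U_0)$ such that, for one choice of the sign,
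$$\rho_0=0\ \text{ and }\ rB_0=\pm\nabla^\perp\psi_0\ \text{ in }U_0,\qquad \psi_0\le0\ \text{ on }\partial U_0,\qquad \max\psi_0=\Phi .$$
\end{defn}

A closed line of $B_0$ which bounds a vacuum region in $D$ gives such an island. So does any strict local extremum of the flux function in the interior of the vacuum. Our main result is the following.

\begin{thm}\label{T1}
Let $(\rho,u,B)$ be a planar strong solution of (\ref{mass})--(\ref{isen}) on $[0,T)$, whose initial data have a vacuum island $U_0$ with flux $\Phi$. Put $\nu_0=\nu(0)$ and $\nu_1=\mu(0)+\lambda(0)$. If $\Omega$ is bounded, then
\begin{equation}\label{life1}
T\le \frac{C_0\nu_0|\Omega|E_0}{\Phi^4},
\end{equation}
where $C_0$ is an absolute constant. If $\nu_1>0$, then for bounded or unbounded $\Omega$,
\begin{equation}\label{life2}
T\le \frac{C_0\nu_0|U_0|E_0}{\Phi^4}\exp\Big(\sqrt{\frac{C_0\nu_0}{\nu_1}}\ \frac{E_0}{\Phi^2}\Big).
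\end{equation}
\end{thm}

\begin{rem}
The data of \cite{HXY} have an island with $\Phi\ge|\int_0^{r_0}b_0\,dr|$, so (\ref{life1}) contains (\ref{hxy}). Definition \ref{island} involves neither $u_0$ nor the data outside $U_0$. It is also preserved by uniformly small perturbations of $B_0$, after shrinking $U_0$ slightly.
\end{rem}

\begin{rem}
The region enclosed by the field line has to be empty. Take $\Omega=\{|x|<2\}$, $u=0$, $\rho=(1-|x|^2)_+^2$, write $p=P(|x|)$, and set
$$B=\frac{x^\perp}{|x|^2}\Big(-2\int_0^{|x|}s^2P'(s)\,ds\Big)^{1/2}.$$
This classical pinch is a stationary strong solution, and its vacuum annulus is filled with closed field lines. Thus the exclusion of annular vacuum regions noted in \cite{GH} cannot be removed in general.
\end{rem}

In three dimensions an island is a solid ring, and the conclusion is similar.

\begin{thm}\label{T2}
Let $(\rho,u,B)$ be an axisymmetric strong solution of (\ref{mass})--(\ref{isen}) on $[0,T)$, whose initial data have a vacuum island with flux $\Phi$. Then $T\le C\nu_0E_0\Phi^{-4}$, where $\nu_0=\nu(0)$ and $C$ depends only on $\Omega$ and $E_0/\Phi^2$.
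\end{thm}

For a heat-conducting fluid the energy does not bound the viscous dissipation. Nevertheless the entropy production can take its place.

\begin{thm}\label{T3}
Let $\Omega$ be bounded and, in the axisymmetric case, let $\overline\Omega$ be disjoint from the axis. Assume (\ref{growth}) and $m_0=\int_\Omega\rho_0\,dx>0$. Let $(\rho,u,\theta,B)$ be a planar or axisymmetric strong solution of (\ref{mass})--(\ref{ibc}), (\ref{heat})--(\ref{heatbc}) on $[0,T)$, whose initial data have a vacuum island with flux $\Phi$. Then $T$ is bounded by a finite constant depending only on $\Omega$, $R$, $c_v$, the constants in (\ref{growth}), $\Phi$, $m_0$, $E_0$ and
$$\Lambda_0=\int_\Omega(R\rho_0\log\rho_0-c_v\rho_0\log\theta_0)\,dx .$$
\end{thm}

\begin{rem}
These theorems apply to solutions which are known to exist. Let the coefficients be constant and $\Omega$ bounded. Suppose that $(\rho_0,B_0)\in W^{1,q}$, $n<q\le 6$, $\dv B_0=0$, that $(u_0,\theta_0)\in H^2$ satisfy the boundary conditions, and that
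$$\nabla p_0-\dv\big(S_0+B_0\otimes B_0-\tfrac12|B_0|^2\mathbb I\big),\qquad \kappa\Delta\theta_0+S_0:\nabla u_0$$
belong to $\sqrt{\rho_0}\,L^2$. Then a unique local solution with the regularity (\ref{class}) is given by \cite{HXY} for isentropic flows with $n=2$, by \cite{Zhu} for isentropic flows with $n=3$ and $(\rho_0,p_0,B_0)\in W^{2,q}$, and by \cite{FY} for heat-conducting flows with $n=3$. The temperature stays positive if $\min\theta_0>0$; see Section \ref{S4}. Uniqueness preserves the axisymmetric class, since this class is the fixed set of the reflections in planes through the axis.

To obtain such data, take $\rho_0=\chi^4$ with $0\le\chi\in C^\infty(\overline\Omega)$, $\chi\not\equiv0$, and any smooth solenoidal $B_0$. Solve the Lam\'e system $\dv(S_0+B_0\otimes B_0-\frac12|B_0|^2\mathbb I)=0$ for $u_0$. Then solve the Neumann problem $-\kappa\Delta\theta_0=S_0:\nabla u_0-c\rho_0$, with $c$ chosen to make the right side have mean zero, and add a large constant to $\theta_0$.
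\end{rem}

\begin{rem}
We do not describe the profile of the singularity, and we make no claim about three-dimensional flows without symmetry. In the axisymmetric case our constants come from a compactness argument and are not explicit.
\end{rem}

The strategy resembles the blow-up proof of Zhang and Fang \cite{ZF}. They discard the virial identity and use the momentum equation only as a conservation law, so that the form of the viscosity does not matter. They then confront a nonzero conserved quantity with the constraint which the equations impose in the vacuum. Our argument has a similar form, but is local. The constraint is that the total stress is divergence free in the island. The conserved quantity is the magnetic flux, and the idea of bounding the dissipation from below by the flux is due to \cite{HXY}.

What replaces their multiplier is the inequality
$$\Phi^2\le C|U|^{1/3}\|S\|_{L^{3/2}(U)},$$
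valid for a planar island $U$ of any shape and for any tensor $S$ which balances the Lorentz force. To prove it, we view the Maxwell stress as a quadratic differential, which is holomorphic up to an error of the size of $S$. The trajectories of a holomorphic differential escape from a simply connected domain, whereas the field lines do not. We measure this discrepancy by the length--area method \cite{Str}, which has been applied to exactly holomorphic Hopf differentials in \cite{CIKO}.

In Section \ref{S2} we derive the lower bound for the viscous stress, using two results on a first-order elliptic system. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S3}, and Theorem \ref{T3} in Section \ref{S4}. The elliptic results are proved in Section \ref{S5}, which is independent of the other sections.

\section{\textit{A priori} estimates in the vacuum region}\label{S2}

In this section we fix a strong solution of either model, whose initial data have a vacuum island. The equations are unchanged by $B\mapsto-B$, so we take the plus sign in Definition \ref{island}.

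\medskip
\textbf{I. Transport of the island.}

Let $X(t,\cdot)$ be the flow of $u$. By the regularity of $u$ and the boundary condition, it is a $C^1$ diffeomorphism of $\Omega$. In the axisymmetric case it preserves the axis and each meridian half-plane. In both cases it therefore induces a $C^1$ diffeomorphism $Y(t,\cdot)$ of $D$. Set
$$U(t)=Y(t,U_0),\qquad \psi(t,\cdot)=\psi_0\circ Y(t,\cdot)^{-1}.$$
Then $U(t)$ is a Jordan domain with closure in $D$, and
\begin{equation}\label{psi}
\psi\in C(\overline{U(t)})\cap C^1(U(t)),\qquad\psi\le0\ \text{ on }\partial U(t),\qquad\max\psi=\Phi .
\end{equation}
Let $V(t)\subset\Omega$ be $U(t)$ itself in the planar case, and its solid of revolution in the axisymmetric case.

\begin{lem}\label{L21}
For every $t<T$ we have $\rho=0$ and $rB=\nabla^\perp\psi$ in $U(t)$.
\end{lem}

\begin{proof}
By (\ref{mass}), (\ref{ind}) and (\ref{class}), $\rho$ and $B$ are continuous and locally of class $H^1$ in $(t,x)$. The map $(t,x)\mapsto(t,X)$ is locally bi-Lipschitz, so the chain rule applies. With $J=\det\nabla X$ we have $(\nabla X)_t=\nabla u\,\nabla X$ and $J_t=J\dv u$. Hence $J\rho(t,X)$ and $J(\nabla X)^{-1}B(t,X)$ are independent of $t$. The first assertion follows.

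Since $J=\frac{r(Y)}{r}\det\nabla Y$, we also obtain
$$(rB)(t,Y)=\frac{\nabla Y\,\nabla^\perp\psi_0}{\det\nabla Y}=\big((\nabla Y)^{-\top}\nabla\psi_0\big)^\perp=(\nabla^\perp\psi)(t,Y),$$
which is the second assertion.
\end{proof}

\textbf{II. The balance of momentum in the island.}

We use the complex notation
$$z=y_1+iy_2,\qquad\partial=\tfrac12(\partial_1-i\partial_2),\qquad\db=\tfrac12(\partial_1+i\partial_2),\qquad f=(\partial\psi)^2 .$$
By Lemma \ref{L21}, $\psi\in W^{2,q}_{loc}(U(t))$. With $\Delta=\partial_1^2+\partial_2^2$, this gives
\begin{equation}\label{hopf}
\db f=\tfrac12\Delta\psi\,\partial\psi=\tfrac14\Delta\psi\,(\partial_1\psi-i\partial_2\psi).
\end{equation}
The density and the pressure vanish in the open space-time set swept out by $V(t)$. Thus, for almost every $t$, the right side of (\ref{mom}) vanishes in $V(t)$.

In the planar case the Lorentz force is $-\Delta\psi\nabla\psi$, so $\Delta\psi\nabla\psi=\dv S$. From (\ref{hopf}),
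\begin{equation}\label{eq2}
\db f=\partial_1g_1+\partial_2g_2\ \text{ in }U(t),\qquad g_j=\tfrac14(S_{1j}-iS_{2j}).
\end{equation}

In the axisymmetric case the Lorentz force is $-r^{-2}(\Delta\psi-r^{-1}\partial_1\psi)\nabla\psi$. Let the indices $1,2,\phi$ denote the radial, axial and azimuthal directions. Then
\begin{align*}
r^2(\dv S)_1&=\partial_1(r^2S_{11})+\partial_2(r^2S_{12})-r(S_{11}+S_{\phi\phi}),\\
r^2(\dv S)_2&=\partial_1(r^2S_{21})+\partial_2(r^2S_{22})-rS_{21}.
\end{align*}
Hence (\ref{hopf}) gives
\begin{equation}\label{eq3}
\db f=af+\partial_1g_1+\partial_2g_2+g_0\ \text{ in }U(t),
\end{equation}
where
$$a=\frac{\partial_1\psi}{2r\,\partial\psi},\qquad g_j=\frac{r^2}4(S_{1j}-iS_{2j}),\qquad g_0=-\frac r4(S_{11}+S_{\phi\phi}-iS_{21}),$$
and $a=0$ where $\nabla\psi=0$. The distance $\delta$ to $\partial U(t)$ satisfies $\delta\le r$ in $U(t)$, because $U(t)$ lies in the half-plane $r>0$. Therefore
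\begin{equation}\label{coef}
|a|\le1/\delta,\qquad |(g_1,g_2,\delta g_0)|\le Cr^2|S| .
\end{equation}

\textbf{III. Conclusion.}

\begin{lem}\label{L22}
In the planar case, for almost every $t<T$,
\begin{equation}\label{key}
\Phi^2\le C_1|U(t)|^{1/3}\|S(t)\|_{L^{3/2}(V(t))},
\end{equation}
with an absolute constant $C_1$. In the axisymmetric case, if $\|B(t)\|_{L^2}^2\le2E_0$ for all $t$, then (\ref{key}) holds with $C_1=C_1(\Omega,E_0/\Phi^2)$.
\end{lem}

\begin{proof}
The planar case follows from (\ref{psi}), (\ref{eq2}) and Lemma \ref{L52}. In the axisymmetric case, let $r_1=\sup_Dr$. Since $dx=2\pi r\,dy$ on axisymmetric functions,
$$\int_{U(t)}|\nabla\psi|^2dy\le\frac{r_1E_0}{\pi},\qquad\int_{U(t)}|r^2S|^{3/2}dy\le\frac{r_1^2}{2\pi}\int_{V(t)}|S|^{3/2}dx .$$
By (\ref{psi}), (\ref{eq3}) and (\ref{coef}), Lemma \ref{L53} applies to $\psi/\Phi$ with $M=1+r_1E_0/(\pi\Phi^2)$. This gives (\ref{key}).
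\end{proof}

\section{Blow-up result for isentropic fluids}\label{S3}

Let $\mathbb D$ be the trace-free part of $\frac12(\nabla u+\nabla u^\top)$. Then
$$S:\nabla u=2\mu|\mathbb D|^2+\frac{2\mu+n\lambda}{n}(\dv u)^2,\qquad|S|^2=4\mu^2|\mathbb D|^2+\frac{(2\mu+n\lambda)^2}{n}(\dv u)^2 .$$
It follows that
\begin{equation}\label{alg}
|S|^2\le\nu\,S:\nabla u,\qquad\frac{2\mu+n\lambda}n(\dv u)^2\le S:\nabla u .
\end{equation}
If $\Omega$ is bounded, we multiply (\ref{mom}) by $u$ and (\ref{ind}) by $B$, and integrate. Since $u=0$ on $\partial\Omega$, the magnetic terms cancel, and we get (\ref{energy}) with equality. Thus in every case $F(t)=\int_\Omega S:\nabla u\,dx$ satisfies
\begin{equation}\label{diss}
\int_0^TF(t)\,dt\le E_0,\qquad\text{and}\qquad\|B(t)\|_{L^2}^2\le2E_0 .
\end{equation}

\textbf{Proof of Theorem \ref{T1}}

In $U(t)$ we have $\rho=0$, and hence $\nu=\nu_0$. From (\ref{key}), H\"older's inequality and (\ref{alg}), with $C_0=C_1^2$,
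\begin{equation}\label{low}
\Phi^4\le C_0|U(t)|\,\|S\|^2_{L^2(U(t))}\le C_0\nu_0|U(t)|F(t)\qquad\text{for a.e. }t .
\end{equation}
If $\Omega$ is bounded, we use $|U(t)|\le|\Omega|$ and integrate in time. By (\ref{diss}), this gives (\ref{life1}).

If $\nu_1>0$, then (\ref{alg}) and (\ref{low}) yield
$$\frac d{dt}\log|U(t)|=\frac1{|U(t)|}\int_{U(t)}\dv u\,dx\le\Big(\frac{F(t)}{\nu_1|U(t)|}\Big)^{1/2}\le\sqrt{\frac{C_0\nu_0}{\nu_1}}\ \frac{F(t)}{\Phi^2}.$$
Hence $|U(t)|\le|U_0|\exp\big(\sqrt{C_0\nu_0/\nu_1}\,E_0/\Phi^2\big)$. Inserting this in (\ref{low}) and integrating, we obtain (\ref{life2}). \qed

\medskip
\textbf{Proof of Theorem \ref{T2}}

By (\ref{diss}), Lemma \ref{L22} applies. H\"older's inequality and (\ref{alg}) give
$$\Phi^4\le C_1^2|D|^{2/3}|\Omega|^{1/3}\nu_0F(t)\qquad\text{for a.e. }t .$$
We integrate over $(0,T)$ and use (\ref{diss}). \qed

\section{Blow-up result for heat-conducting fluids}\label{S4}

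We first check that a solution cannot leave our class merely by losing the positivity of $\theta$. Put
$$\underline\theta(t)=(\min\theta_0)\exp\Big(-\frac R{c_v}\int_0^t\|\dv u\|_{L^\infty}ds\Big),\qquad w=(\underline\theta-\theta)_+ .$$
Testing (\ref{heat}) with $w$ and using $S:\nabla u\ge0$, we get
$$\frac{c_v}2\frac d{dt}\int\rho w^2dx+\kappa^0\int|\nabla w|^2dx\le R\|\dv u\|_{L^\infty}\int\rho w^2dx .$$
By Gronwall's inequality, $\rho w=0$ and $\nabla w=0$. Since $m_0>0$, it follows that $\theta\ge\underline\theta>0$.

\medskip
\textbf{Proof of Theorem \ref{T3}}

Below, $C$ depends only on the quantities listed in the theorem, and $C_k$ depends also on $k$. Adding the integral of (\ref{heat}) to the balance of kinetic and magnetic energy gives $E(t)=E_0$. Thus Lemma \ref{L22} applies.

We divide (\ref{heat}) by $\theta$, integrate, and use $\frac d{dt}\int\rho\log\rho\,dx=-\int\rho\dv u\,dx$. With
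$$\sigma(t)=\int_\Omega\Big(\frac{S:\nabla u}\theta+\kappa|\nabla\log\theta|^2\Big)dx,$$
the result is
$$R\int\rho\log\rho\,dx+\int_0^t\sigma\,ds=\Lambda_0+c_v\int\rho\log\theta\,dx\le\Lambda_0+E_0 .$$
Since $\rho\log\rho\ge-1$, we deduce
\begin{equation}\label{entropy}
\sup_{t<T}\int\rho\log\rho\,dx\le C,\qquad\int_0^T\sigma\,dt\le C .
\end{equation}

Fix a time at which (\ref{key}) holds and $\sigma(t)\le\kappa^0$. Let $\varphi=\log\theta$, and let $\bar\varphi$ be its mean over $\Omega$. Then $\|\nabla\varphi\|_{L^2}\le1$. By our hypothesis on $\Omega$, $D$ is a smooth bounded planar domain on which $r$ is bounded above and away from zero. The inequalities of Poincar\'e and Trudinger \cite{Tru} on $D$ therefore give
$$\int_\Omega e^{k|\varphi-\bar\varphi|}dx\le C_k\qquad\text{for every }k\ge1 .$$
Using (\ref{entropy}) and the inequality $\rho s\le\rho\log\rho+e^s$, $s\in\mathbb R$, we find
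$$m_0\bar\varphi=\int\rho\varphi\,dx+\int\rho(\bar\varphi-\varphi)\,dx\le\frac{E_0}{c_v}+\int\rho\log\rho\,dx+\int e^{\bar\varphi-\varphi}dx\le C .$$
Hence $\int_\Omega\theta^kdx\le C_k$ for every $k$. Now (\ref{key}), (\ref{alg}), (\ref{growth}) and H\"older's inequality give
$$\Phi^2\le C\|S\|_{L^{3/2}(V(t))}\le C\sigma(t)^{1/2}\big\|\theta^{1/2}(1+\theta)^{\beta/2}\big\|_{L^6}\le C\sigma(t)^{1/2}.$$

We have shown that $\sigma(t)\ge\min(\kappa^0,\Phi^4/C)$ for almost every $t<T$. Together with (\ref{entropy}), this bounds $T$. \qed

\section{Some results on a first-order elliptic system}\label{S5}

Let $\mathcal Cg=\frac1{\pi z}*g$ be the Cauchy transform of a compactly supported function $g$. We use the following standard facts; see \cite{AIM,Vek}.
\begin{itemize}
\item $\db\,\mathcal Cg=g$, and $\|\nabla\mathcal Cg\|_{L^s}\le C_s\|g\|_{L^s}$ for $1<s<\infty$.
\item If $g$ is bounded, then $\mathcal Cg$ is log-Lipschitz, that is, it has modulus of continuity $Ct\log(1/t)$ for $t\le\frac12$.
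\item If $W$ is bounded, then $\mathcal C:L^1(W)\to L^{3/2}(W)$ is compact. This follows from the Kolmogorov--Riesz criterion, since $1/z\in L^{3/2}_{loc}$.
\end{itemize}

A \emph{trajectory} of a continuous complex function $f$ is a $C^1$ curve $\Gamma$ with $|\Gamma'|=1$ along which $f(\Gamma)\Gamma'^2$ is real and negative. For $f=(\partial\psi)^2$, the trajectories run along the level curves of $\psi$. For holomorphic $f$, the next lemma is a classical consequence of Teichm\"uller's lemma \cite[\S14]{Str}.

\begin{lem}\label{L51}
Let $W$ be a simply connected domain, and let $f=e^\omega h$, where $h$ is holomorphic in $W$ and $\omega$ is log-Lipschitz. Then every trajectory of $f$ is injective. Moreover, a trajectory of $f$ and a trajectory of $-f$ have at most one common point.
\end{lem}

\begin{proof}
Near a point where $f\ne0$, let $b$ be a continuous square root of $f$. A trajectory solves $\Gamma'=\pm i\bar b/|b|$ with a fixed sign, and this field is log-Lipschitz. By Osgood's uniqueness theorem, a trajectory is determined by $(\Gamma,\Gamma')$ at one time.

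Suppose that $\Gamma$ is not injective. Since it is locally injective, there are $t_1<t_2$ such that $\Gamma(t_1)=\Gamma(t_2)$ and $\Gamma$ is injective on $[t_1,t_2)$. We have $\Gamma'(t_2)=\pm\Gamma'(t_1)$. The minus sign would give $\Gamma(t_1+t)=\Gamma(t_2-t)$, and so $\Gamma'=0$ at the midpoint. Thus $\Gamma|_{[t_1,t_2]}$ is a $C^1$ Jordan curve.

Suppose next that injective trajectories of $f$ and $-f$ meet twice. Their intersections are orthogonal, hence finite in number on compact subarcs. Two consecutive intersections then give a Jordan curve made of two arcs which meet at right angles.

In either case, orient the Jordan curve positively. By the theorem of turning tangents, the argument of its tangent increases by at least $\pi$ in total along the smooth arcs. On each arc $\arg(f\Gamma'^2)$ is constant, so $f$ has negative winding number along the curve. But $e^\omega$ has winding number zero, and that of $h$ is nonnegative by the argument principle. This contradiction proves both assertions.
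\end{proof}

\begin{lem}\label{L52}
Let $U$ be a Jordan domain, and let $\psi\in C(\overline U)\cap C^1(U)$ be real, with $\psi\le0$ on $\partial U$ and $\max\psi=\Phi>0$. Assume that $f=(\partial\psi)^2$ satisfies $\db f=\partial_1g_1+\partial_2g_2$ in $\mathcal D'(U)$, with $g_1,g_2\in L^{3/2}(U)$. Then
$$\Phi^2\le C|U|^{1/3}\|(g_1,g_2)\|_{L^{3/2}(U)},$$
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
By Weyl's lemma, $h_0=f-\sum_j\partial_j\mathcal C(1_Ug_j)$ is holomorphic in $U$, and
\begin{equation}\label{cz}
\|f-h_0\|_{L^{3/2}(U)}\le C\|(g_1,g_2)\|_{L^{3/2}(U)} .
\end{equation}
Fix $s_0>0$ and $N>\|f-h_0\|_{L^{3/2}(U)}$. The set $\{\psi\ge s_0\}$ is compact in $U$, and $U$ is simply connected. By Runge's theorem, there is a polynomial $h\not\equiv0$ such that
\begin{equation}\label{runge}
\|f-h\|_{L^{3/2}(\{\psi>s_0\})}\le N .
\end{equation}

\emph{Step 1. Natural coordinates.} Let $\Sigma=\{(z,b)\in\mathbb C^2:\ b^2=h(z)\ne0\}$. This is a two-sheeted cover of $\{h\neq0\}$. The relation $d\zeta=2b\,dz$ defines local coordinates $\zeta=\xi+i\eta$ on $\Sigma$, unique up to translation. Hence the area element $d\xi d\eta=4|h|\,dy$ and the fields $\partial_\xi$, $\partial_\eta$ are globally defined, and the flows of these fields preserve area. We call their orbits horizontal and vertical. Up to parametrization, they project to trajectories of $-h$ and of $h$ respectively.

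The projected speed $\frac12|h|^{-1/2}$ is bounded near infinity, so an orbit is complete unless it tends to a zero of $h$. Exactly $k+2$ trajectories of each kind end at a zero of order $k$ \cite[\S7]{Str}. Thus all but finitely many orbits are complete.

Let $\Sigma_s$ be the part of $\Sigma$ above $\{\psi>s\}$; it has finite area. Fix $s\ge s_0$. On $\Sigma_s$ put
$$v=\psi_\xi-i\psi_\eta=\frac{\partial\psi}b,\qquad Q=|v^2-1|=\frac{|f-h|}{|h|},$$
and put $Q=0$ on the rest of $\Sigma$. Both $|v-1|$ and $|v+1|$ are at least $|\operatorname{Im}v|$, and one of them is at least $1$. Therefore
\begin{equation}\label{point}
|\psi_\eta|\le Q,\qquad\psi_\xi^2\le|v|^2\le1+Q\qquad\text{on }\Sigma_s .
\end{equation}
We set
$$I(s)=\int_\Sigma Q\,d\xi d\eta=8\int_{\{\psi>s\}}|f-h|\,dy .$$

\emph{Step 2. An energy estimate.} We claim that, for $\ell>0$,
\begin{equation}\label{claim}
I(s)<\frac{\ell^2}2\quad\Longrightarrow\quad\int_{\{\psi>s+2\ell\}}|\nabla\psi|^2dy\le I(s).
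\end{equation}

Assume $I(s)<\ell^2/2$. We first show that $\Sigma_{s+\ell}$ contains no horizontal segment $P_\xi$, $0\le\xi\le\ell/2$. Suppose that it does. By Lemma \ref{L51}, each vertical orbit is injective and contains $P_\xi$ for at most one $\xi$. So, after finitely many $\xi$ are removed, we can send $(\xi,\eta)$, $\eta>0$, to the point at time $\eta$ on the vertical orbit of $P_\xi$, and this map is injective. It preserves area, since it is a translation in each coordinate $\zeta$.

As $\Sigma_s$ has finite area, almost every one of these vertical rays leaves $\Sigma_s$. Before its first exit, $\psi$ falls from above $s+\ell$ to $s$. By (\ref{point}), the integral of $Q$ along the ray is at least $\ell$. Integration in $\xi$ gives $I(s)\ge\ell^2/2$, a contradiction.

Now take $P\in\Sigma_{s+2\ell}$ with a complete horizontal orbit $P_\xi$, $P_0=P$. By what we have just shown, there is a first $\xi_*\le\ell/2$ with $\psi(P_{\xi_*})=s+\ell$. From (\ref{point}),
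$$\ell^2\le\xi_*\int_0^{\xi_*}\psi_\xi^2\,d\xi\le\frac\ell2\int_0^{\ell/2}\big(1+Q(P_\xi)\big)d\xi,\qquad\text{so}\qquad\int_0^{\ell/2}Q(P_\xi)\,d\xi\ge\frac{3\ell}2 .$$
We integrate the last inequality over $P\in\Sigma_{s+2\ell}$. The horizontal flow preserves area, so $\operatorname{area}(\Sigma_{s+2\ell})\le I(s)/3$. Using (\ref{point}) once more,
$$\int_{\{\psi>s+2\ell\}}|\nabla\psi|^2dy=\frac12\int_{\Sigma_{s+2\ell}}|v|^2d\xi d\eta\le\frac12\Big(\frac{I(s)}3+I(s)\Big).$$
This proves (\ref{claim}).

\emph{Step 3. De Giorgi iteration.} Let $m(s)=|\{\psi>s\}|$. We apply the Sobolev inequality $\|w\|_{L^2}\le\|\nabla w\|_{L^1}$ to $w=(\psi-s-2\ell)_+$. By (\ref{claim}),
\begin{equation}\label{dg}
\ell^2m(s+3\ell)\le m(s)I(s)\qquad\text{whenever }I(s)<\ell^2/2 .
\end{equation}
Moreover, $I(s)\le8Nm(s)^{1/3}$ by (\ref{runge}). Define
$$\ell_j^2=32N(4^{-j}|U|)^{1/3},\qquad s_{j+1}=s_j+3\ell_j,\qquad j\ge0 .$$
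If $m(s_j)\le4^{-j}|U|$, then $I(s_j)\le\ell_j^2/4$, and (\ref{dg}) gives $m(s_{j+1})\le4^{-j-1}|U|$. Since $m(s_0)\le|U|$, we get $m(s_j)\to0$. Consequently
$$\Phi\le s_0+3\sum_{j\ge0}\ell_j\le s_0+CN^{1/2}|U|^{1/6}.$$
We let $s_0\to0$ and $N\to\|f-h_0\|_{L^{3/2}(U)}$, and use (\ref{cz}).
\end{proof}

The term $af$ in (\ref{eq3}) is not small, and cannot be treated as an error. We handle it by the similarity principle \cite{Vek}, together with the compactness of almost holomorphic quadratic differentials (compare \cite{RT}).

\begin{lem}\label{L53}
For each $M\ge1$ there is $c(M)>0$ with the following property. Let $U$ be a Jordan domain and $\delta(z)=\operatorname{dist}(z,\mathbb C\setminus U)$. Let $\psi\in C(\overline U)\cap C^1(U)$ be real, with
$$\psi\le0\ \text{ on }\partial U,\qquad\max\psi=1,\qquad\int_U|\nabla\psi|^2dy\le M .$$
Assume that $f=(\partial\psi)^2$ satisfies $\db f=af+\partial_1g_1+\partial_2g_2+g_0$ in $\mathcal D'(U)$, with $|a|\le M/\delta$. Then
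\begin{equation}\label{c53}
|U|^{1/3}\|(g_1,g_2,\delta g_0)\|_{L^{3/2}(U)}\ge c(M).
\end{equation}
\end{lem}

\begin{proof}
Suppose that there is a sequence $(U_k,\psi_k,a_k,g_{jk})$ for which the left side of (\ref{c53}) tends to zero. Let $K_k$ be the component of $\{\psi_k\ge\frac12\}$ which contains a chosen maximum point of $\psi_k$. It is compact in $U_k$ and has positive diameter.

Under the substitution $z\mapsto Lz$, the functions $f,g_1,g_2,\delta g_0$ are multiplied by $L^2$, and $a$ by $L$. The hypotheses and the left side of (\ref{c53}) are unchanged. We may therefore assume
$$\psi_k(0)=1,\qquad0\in K_k,\qquad\operatorname{diam}K_k=1 .$$

\emph{Step 1. A fixed domain.} Let $z\in K_k$ and $\delta_k(z)<t<\frac12$. The circle of radius $t$ about $z$ meets $K_k$. It also meets $\mathbb C\setminus U_k$, which is connected and unbounded. The function $(\psi_k-\frac14)_+$, extended by zero, is Lipschitz and oscillates by at least $\frac14$ on this circle. So the integral of its squared gradient over the circle is at least $1/(32\pi t)$. Integrating in $t$, we obtain
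$$\delta_k\ge d:=\tfrac12e^{-32\pi M}\qquad\text{on }K_k .$$

Along a subsequence, the $1$-Lipschitz functions $\min(\delta_k,1)$ converge locally uniformly to a function $\delta_\infty$. Let $W$ be the component of $\{|z|<2,\ \delta_\infty>d/2\}$ which contains $0$. Let $K$ be the compact set $W\cap\{|z|\le1,\ \delta_\infty\ge3d/4\}$. For large $k$,
$$K_k\subset K,\qquad W\subset U_k,\qquad\delta_k\ge d/4\ \text{ on }W .$$
If $\Gamma\subset W$ is a Jordan curve, then its interior lies in $U_k$, and $\delta_k\ge\min_\Gamma\delta_k$ there. Passing to the limit, we see that this interior lies in $W$. Hence $W$ is simply connected.

Since $|U_k|\ge\pi d^2$, we have $g_{jk}\to0$ in $L^{3/2}(W)$ for $j=0,1,2$. Also $|a_k|\le4M/d$ on $W$.

\emph{Step 2. The limit of $f_k$.} The $f_k$ are bounded in $L^1(W)$. The functions
$$f_k-\mathcal C\big(1_W(a_kf_k+g_{0k})\big)-\sum_{j=1,2}\partial_j\mathcal C(1_Wg_{jk})$$
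are holomorphic in $W$ and bounded in $L^1(W)$, so they form a normal family. The second term is precompact in $L^{3/2}(W)$, and the sum tends to zero there. Along a subsequence, therefore, $f_k\to f$ in $L^{3/2}_{loc}(W)$ and $a_k\to a$ weakly-$*$ in $L^\infty(W)$. It follows that $\db f=af$.

The function $\omega=\mathcal C(1_Wa)$ is log-Lipschitz and belongs to $W^{1,3}(W)$. The product rule gives $\db(e^{-\omega}f)=0$. Thus $f=e^\omega h$ with $h$ holomorphic in $W$. In particular $f$ is continuous, and Lemma \ref{L51} applies to it.

\emph{Step 3. The limit of $\psi_k$.} Since $|\nabla\psi_k|^2=4|f_k|$ and $\psi_k(0)=1$, the $\psi_k$ are bounded in $W^{1,3}_{loc}(W)$. A subsequence converges weakly in this space, and locally uniformly, to a function $\psi$ with $\psi(0)=1$. By lower semicontinuity $|\nabla\psi|^2\le4|f|$, so $\psi$ is locally Lipschitz.

On a disc where $f\ne0$, let $b$ be a continuous square root of $f$. Then
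$$2\big(\operatorname{Im}(\bar b\,\partial\psi_k)\big)^2=|f||f_k|-\operatorname{Re}(\bar ff_k)\to0\qquad\text{in }L^1_{loc}.$$
Hence $\operatorname{Im}(\bar b\,\partial\psi)=0$. Regarding $\tau=i\bar b/|b|$ as a vector field, this says that $\tau\cdot\nabla\psi=0$ almost everywhere. For a standard mollifier $\chi_\varepsilon$,
$$\tau(z)\cdot\nabla(\psi*\chi_\varepsilon)(z)=\int\big(\tau(z)-\tau(y)\big)\cdot\nabla\psi(y)\,\chi_\varepsilon(z-y)\,dy .$$
This tends to zero locally uniformly, since $\tau$ is continuous and $\nabla\psi$ is locally bounded. Therefore $\psi$ is constant along every trajectory of $f$.

\emph{Step 4. The contradiction.} Let $G$ be the component of $\{\psi>\frac12\}$ which contains $0$. Any point of $G$ is joined to $0$ by a path in $G$, and $\psi_k>\frac12$ on this path for large $k$. The point then lies in $K_k\subset K$. Hence $\overline G\subset K$, and $\psi=\frac12$ on $\partial G$. In particular $\psi$ is not constant, so $h\not\equiv0$, and $f$ has finitely many zeros in $\overline G$.

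By the coarea formula, there is $s\in(\frac12,1)$ such that the set $Z=\{z\in G:\psi(z)=s\}$ has finite length and contains no zero of $f$. This set is nonempty and compact. By Step 3, a trajectory which starts on $Z$ stays on $Z$, so it can be continued for all time. By Lemma \ref{L51} it is injective. Since it has unit speed, $Z$ has infinite length, which is a contradiction.
\end{proof}

\end{document}
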